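\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Cylinders' percolation: the cost of disconnection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, up to constants in every dimension $d\ge3$ and exactly for a cube in dimension three, the large deviation problem of disconnection for the vacant set of Poisson cylinders.
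Throughout the strongly percolative regime, a ball of radius $R$ is separated from infinity with probability $\exp\{-\Theta(R^{d-2}\log R)\}$.
This is neither the surface order of Bernoulli percolation nor the capacity order of random interlacements.
For $d=3$, a cube of side $R$ has no vacant crossing with probability $\exp\{-(1+o(1))R\log R\}$.
For a prism over a symmetric convex base, the constant is the width of the base, whatever the intensity.
The optimal rate is attained by a wall of tightly packed, almost parallel cylinders.
The main step is to prove that cylinders placed with less precision cannot reduce this cost.
\end{abstract}

\section{Introduction}

The Poisson cylinder model of Tykesson and Windisch \cite{TW} is obtained by removing from $\R^d$, $d\ge3$, the unit neighborhoods of a Poisson family of lines.
The lines have intensity $u\mu$, where $\mu$ is the measure on lines that is invariant under rigid motions.
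What remains is the vacant set $\V$.
It has an unbounded component for $u$ below a critical value $u_*\in(0,\infty)$, see \cite{TW} for $d\geq4$ and \cite{HST} for $d=3$.

A basic question about a supercritical phase is how unlikely it is to cut the infinite cluster at a large scale $R$.
For Bernoulli percolation the cost, meaning minus the logarithm of the probability, has order $R^{d-1}$, and its prefactor is given by the surface tension \cite{Pi,Ce}.
For random interlacements and the Gaussian free field it has order $R^{d-2}$, and its prefactor involves a capacity and the distance to the critical parameter \cite{LS,Sz15,Sz17,NS}.
In those two models the optimal strategy is to make the medium critical around the region to be isolated.

For cylinders, raising the intensity in a ball of radius $R$ costs order $R^{d-1}$.
Their rigidity offers something cheaper.
A cylinder can be placed along a prescribed segment of length $R$ at cost $(d-1)\log R$, and order $R^{d-2}$ such cylinders form a wall.
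We prove that no strategy has a smaller order and that, for a cube in dimension three, the flat wall has the optimal constant.

Our results hold for $u<\bar u$, where $\bar u$ is the threshold of strong percolation (Definition~\ref{d:strong}).
This is the usual setting for disconnection problems, and we check that it is not empty.

\begin{proposition}\label{p:positive}
For every $d\ge3$ we have $\bar u>0$.
\end{proposition}

For a convex body $K\subset\R^{d-1}$, let $D_R(K)$ be the event that no vacant path in $RK\times[0,R]$ joins the bottom face to the top face.

\begin{theorem}\label{t:three}
Let $d=3$ and $0<u<\bar u$. If $K$ is centrally symmetric and has width $w(K)$, then
\[
\lim_{R\to\infty}\frac{\log\IP_u[D_R(K)]}{R\log R}=-w(K).
\]
In particular, $[0,R]^3$ has no vacant crossing with probability $\exp\{-(1+o(1))R\log R\}$.
\end{theorem}

This is a special case of an estimate that holds in all dimensions.
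Let $r(K)$ be the inradius of $K$, and let $w(K)$ be the smallest $(d-2)$-volume of an orthogonal projection of $K$ onto a hyperplane.
Let $v_k$ be the volume of the unit ball of $\R^k$, and let $\vartheta_k$ be the infimum of the densities of periodic coverings of $\R^k$ by unit balls.

\begin{theorem}\label{t:prism}
Let $d\ge3$ and $0<u<\bar u$. For every convex body $K\subset\R^{d-1}$, as $R\to\infty$,
\[
(d-1)\,r(K)^{d-2}-o(1)\le\frac{-\log\IP_u[D_R(K)]}{R^{d-2}\log R}\le(d-1)\,\vartheta_{d-2}\frac{w(K)}{v_{d-2}}+o(1).
\]
\end{theorem}

Theorem~\ref{t:three} follows because $\vartheta_1=1$, $v_1=2$, and $w(K)=2r(K)$ for a symmetric planar body.
Our second application concerns connection to infinity.

\begin{theorem}\label{t:ball}
Let $d\ge3$. There are constants $0<c_1\le c_2<\infty$, depending only on $d$, such that for every $0<u<\bar u$,
\[
c_1-o(1)\le\frac{-\log\IP_u[B(R)\text{ meets no unbounded component of }\V]}{R^{d-2}\log R}\le c_2+o(1).
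\]
For $d=3$ one can take $c_1=2\pi$ and $c_2=2\pi+2$.
\end{theorem}

\begin{remark}
\begin{enumerate}[\qquad a)]
\item None of the constants depends on $u$. To leading order, the ordinary cylinders give no help in building the wall, however close $u$ is to $\bar u$.
\item The upper bounds on the cost are elementary and hold for all $u>0$. They show that the surface tension vanishes at every intensity. The substance of the paper is in the lower bounds.
\item When $K$ is a ball, the two sides in Theorem~\ref{t:prism} differ exactly by the factor $\vartheta_{d-2}$.
\item We do not prove that $\bar u=u_*$. This is part of the sharpness question asked in \cite{AT}, which we leave open.
\end{enumerate}
\end{remark}

\paragraph{Previous results on the model}
The closest earlier work is that of Alves and Teixeira \cite{AT}.
They prove a sprinkled decoupling inequality for boxes of size $L$ at distance larger than $L^2$, and deduce that the vacant set is transient at small intensity.
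The events studied here are much less likely than the error term in that inequality, and they are caused by lines that run through many boxes.
We therefore use other tools.
The observation that a single cylinder covers a long segment with polynomial probability is in \cite[Remark 3.2]{TW}, and our walls are built on it.
Concentration of the occupied volume is studied in \cite{BBGT}, and the connectivity and internal distance of the occupied set in \cite{BT,HLP}.
For recent work on disconnection in other strongly correlated models, see \cite{CMN}.
We know of no earlier determination of the order of disconnection for cylinders.

\paragraph{Overview of the proofs}
Suppose that a disconnection event costs at most $bR^{d-2}\log R$.
We generate the conditioned process one line at a time, as a typical \emph{background} together with \emph{extra} lines, each of which has a price.
Extra lines whose price is at least $(d-1-\eps)\log R$ are called \emph{rigid}.
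If $b$ is small, there are too few of them to intercept most members of a fixed family of straight routes across the domain.

The cheaper lines are the difficulty.
They are more numerous, and each is chosen with knowledge of the earlier ones.
One could fear that they block most routes and leave the survivors aligned, so that a few rigid lines finish the job.
We exclude this with a one-sided martingale estimate, which shows that cheap lines cannot concentrate the surviving routes along any line.
We then prove that a typical background allows a vacant path near one of the surviving routes, simultaneously for all possible choices of the extra lines.

Several ingredients are borrowed.
The sequential construction is the Poisson version of F\"ollmer's drift \cite{Zh,KL}.
We use Finner's inequality \cite{Fi} in the manner of the tail bounds of \cite{GLSS}.
Describing a large family through a small sample is the idea behind the container method \cite{KW}.
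The routes for Theorem~\ref{t:prism} come from the classical proof of the plank theorem for a disc by Archimedes' projection of the sphere.

\paragraph{Open problems}
\begin{enumerate}[\qquad a)]
\item For $d=3$, does Theorem~\ref{t:three} hold without symmetry, as Bang's plank theorem \cite{Ba} suggests?
\item What are the constants in Theorem~\ref{t:ball}, and in Theorem~\ref{t:prism} for $d\ge4$?
\item Conditionally on disconnection, is the wall typically made of almost parallel cylinders?
\end{enumerate}

\paragraph{Organization of the paper}
Section~\ref{s:prelim} collects definitions and standard facts.
Section~\ref{s:general} states a general upper bound on disconnection probabilities and reduces it to two propositions, proved in Sections~\ref{s:extra} and~\ref{s:background}.
Section~\ref{s:apply} deduces Theorems~\ref{t:prism} and~\ref{t:ball}.
Section~\ref{s:renorm} proves Proposition~\ref{p:positive}.

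\paragraph{A word about constants}
The positive constants $c,C$ may change at each occurrence.
They may depend on the dimension and on parameters fixed before $R$, but not on $R$ or on any choice of lines or routes.
We always take $R$ large, and $o(1)$ refers to $R\to\infty$.

\section{Preliminaries}\label{s:prelim}

We write $B(A,\rho)$ for the closed Euclidean $\rho$-neighborhood of a set or point $A$, and $B(\rho)=B(0,\rho)$.
We write $B_\infty(x,\rho)=x+[-\rho,\rho]^d$.
The distance to a family of lines is the distance to their union.

\subsection{The Poisson cylinder process}

Let $\LL$ be the space of lines in $\R^d$.
Under $\IP_u$, the configuration $\omega$ is a Poisson process on $\LL$ of intensity $u\mu$, viewed as a set of lines.
The vacant set of a configuration is $\V(\omega)=\R^d\setminus\bigcup_{l\in\omega}B(l,1)$.

By \cite[Lemmas 2.2 and 3.1]{TW} and scaling, the lines meeting a ball of radius $\rho$ have measure $c\rho^{d-1}$.
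Moreover, for $|x-y|\ge2\rho$,
\begin{equation}\label{e:twoballs}
c\Big(\frac{\rho^2}{|x-y|}\Big)^{d-1}\le\mu\big(l\text{ meets }B(x,\rho)\text{ and }B(y,\rho)\big)\le C\Big(\frac{\rho^2}{|x-y|}\Big)^{d-1}.
\end{equation}
We also use two formulas of integral geometry \cite{SW}. For measurable $g\ge0$,
\begin{align}
\int\mu(\mathrm{d}l)\int_l g(x,l)\dd x&=c\int_{\R^d}\int_{S^{d-1}}g(x,x+\R e)\dd e\dd x,\label{e:onepoint}\\
\int\mu(\mathrm{d}l)\int_l\int_l g(x,y)\dd x\dd y&=c\int_{\R^d}\int_{\R^d}g(x,y)|x-y|^{1-d}\dd x\dd y.\label{e:twopoint}
\end{align}

\subsection{Strong percolation}

Fix $\theta\in[0,1]$.
Call a path-connected Borel set \emph{$r$-large} if it has diameter at least $r$ and volume at least $\theta r^d$.
Let $G(x,r)$ be the event that
\begin{enumerate}[\qquad(a)]
\item $\V\cap B_\infty(x,r)$ contains an $r$-large set, and
\item all $(r/2)$-large subsets of $\V\cap B_\infty(x,4r)$ lie in one component of $\V\cap B_\infty(x,8r)$.
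\end{enumerate}

\begin{definition}\label{d:strong}
The threshold $\bar u$ is the supremum of those $u$ for which there is $\theta\in[0,1]$ such that
\begin{equation}\label{e:strong}
\sup_{r\ge1}r^A\,\IP_v[G(0,r)^c]<\infty\qquad\text{for all }A>0\text{ and }0<v\le u.
\end{equation}
\end{definition}

For $\theta=0$ these are the familiar existence and local uniqueness events, with superpolynomial decay as in \cite{Sz17}.
Allowing $\theta>0$ can only enlarge the range of our theorems.

\subsection{Functions that share few lines}

\begin{lemma}\label{l:finner}
Let $\mathcal L_1,\dots,\mathcal L_k\subset\LL$ be measurable, and let $w_j\ge0$ and $\delta>0$ satisfy $\sum_jw_j\mathbf 1_{\mathcal L_j}\le\delta$.
Suppose that $Y_j\in[0,1]$ depends only on $\omega\cap\mathcal L_j$, and put $Y=\sum_jw_jY_j$.
Then, for every $z\in\R$,
\[
\IE_u\big[e^{zY/\delta}\big]\le\exp\big\{(e^z-1)\IE_u[Y]/\delta\big\}.
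\]
\end{lemma}

\begin{proof}
Finner's inequality \cite{Fi} concerns nonnegative functions $f_j$ of finitely many independent variables.
It states that $\IE\prod_jf_j^{a_j}\le\prod_j(\IE f_j)^{a_j}$ whenever, for each variable, the exponents $a_j\geq0$ of the functions depending on it sum to at most one.
Take as variables the restrictions of $\omega$ to the atoms generated by the $\mathcal L_j$, with $f_j=e^{zY_j}$ and $a_j=w_j/\delta$.
Then use $\IE e^{zY_j}\le1+(e^z-1)\IE Y_j$.
\end{proof}

\section{An upper bound for disconnection}\label{s:general}

This section states the estimate behind all our lower bounds on the cost.
Given $R$ and a small $\beta>0$, we write
\[
n=R^{d-2},\qquad\bar R=R^{1+\beta}.
\]

\begin{definition}
A \emph{route family} with constants $(C_0,\alpha)$ is a probability measure $\sigma$ on segments $I\subset B(\bar R)$ of length at least $R$, called \emph{routes}, with the following two properties.
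\begin{enumerate}[\qquad(R1)]
\item The line $l(I)$ containing $I$ meets $B(C_0R)$, and its law is at most $C_0R^{1-d}\mu$.
\item For every line $l$, we have $\sigma(\dist(I,l)\le1+3/R)\le\alpha/n$.
\end{enumerate}
A route $I$ is \emph{tracked} in a configuration if some vacant path in $B(I,\sqrt R)$ joins the $\sqrt R$-neighborhoods of its two endpoints.
If an endpoint lies outside $B(\bar R/2)$, we also require this path to belong to an unbounded vacant component.
\end{definition}

Among the lines through a point $x$, a fraction at most $C(R/(R+|x|))^{d-1}$ meet $B(C_0R)$.
So (R1) and \eqref{e:onepoint} give, for $g\ge0$,
\begin{equation}\label{e:density}
\int\sigma(\mathrm{d}I)\int_{l(I)}g(x)\dd x\le C\int_{\R^d}g(x)(R+|x|)^{1-d}\dd x.
\end{equation}
The integral of $(R+|x|)^{1-d}$ along any line is at most $C/n$.
Hence, for every line $l$ and every $\varphi\ge0$,
\begin{equation}\label{e:tube}
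\int\sigma(\mathrm{d}I)\int_{l(I)}\varphi(\dist(x,l))\dd x\le\frac Cn\int_0^\infty\varphi(y)y^{d-2}\dd y.
\end{equation}
In particular, (R1) implies (R2) for some $\alpha=\alpha(d,C_0)$.

\begin{theorem}\label{t:general}
Let $0<u<\bar u$, $C_0,\alpha>0$ and $0<b<(d-1)/\alpha$.
There is $\beta>0$ such that the following holds for all large $R$.
Let $\sigma$ be a route family with constants $(C_0,\alpha)$, and let $D$ be an event that depends only on the lines meeting some bounded set.
If $\sigma$-almost no route is tracked on $D$, then
\[
\IP_u[D]\le\exp\{-bn\log R\}.
\]
\end{theorem}

\paragraph{Roadmap for the upper bound}
\begin{enumerate}[(i)]
\item If $D$ is more likely than this, we realize it inside the union of a background $\omega$ and two sets $E_1,E_2$ of extra lines.
\item The set $E_2$ contains the expensive lines. We show that a positive proportion of the routes avoid its cylinders.
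\item The set $E_1$ may intercept all routes, but it is a small subset of a Poisson process. We show that paths can be steered around it and around the background.
\end{enumerate}

Fix $u_1\in(u,\bar u)$.
Let $\omega\subset\omega^+$ be Poisson processes of intensities $u_1\mu$ and $u\sqrt R\,\mu$, in their standard monotone coupling.
Given $p,N>0$, call a pair $(E_1,E_2)$ of finite sets of lines \emph{sparse} if $E_1\subset\omega^+$ and
\begin{equation}\label{e:sparse}
|E_1|+|E_2|\le n\log^2R,\qquad|E_2|\le Nn,\qquad\sigma\big(\dist(I,E_2)>1+2/R\big)\ge p.
\end{equation}

\begin{proposition}\label{p:extra}
There are $\beta\in(0,1/100]$ and $p,N>0$ with the following property for large $R$.
If $D$ depends only on the lines meeting a bounded set and $\IP_u[D]\ge e^{-bn\log R}$, then one can construct $(\omega,\omega^+)$ together with $\xi,E_1,E_2$ so that, with probability at least $p$,
\[
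\xi\in D,\qquad\xi\subset\omega\cup E_1\cup E_2,\qquad(E_1,E_2)\text{ is sparse}.
\]
\end{proposition}

\begin{proposition}\label{p:background}
Fix $\beta\in(0,1/100]$ and $p,N>0$.
With probability $1-o(1)$, uniformly in $\sigma$, the following holds for every sparse pair $(E_1,E_2)$: a set of routes of positive measure is tracked in $\omega\cup E_1\cup E_2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:general}]
If the bound fails, the events in the two propositions occur together with positive probability.
Deleting lines preserves tracking.
So a set of routes of positive measure is tracked in $\xi\in D$, a contradiction.
\end{proof}

Both propositions use a discretization of the space of lines.
Fix a set $\Net$ of at most $R^C$ lines such that every line $l$ meeting $B(2\bar R)$ has an approximation $\tilde l\in\Net$ with
\begin{equation}\label{e:net}
|\dist(x,l)-\dist(x,\tilde l)|\le1/R\qquad\text{for all }x\in B(2\bar R).
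\end{equation}

\section{The extra cylinders}\label{s:extra}

In this section we prove Proposition~\ref{p:extra}.
Choose $\eps\in(0,1)$ so that $q:=b\alpha/(d-1-\eps)<1$, and set
\[
\kappa=R^{d-1-\eps},\qquad\beta=\min\{\eps/(7d),1/100\}.
\]

\subsection{Generating the conditioned process}

Put $f=\mathbf 1_D+e^{-2bn\log R}\mathbf 1_{D^c}$ and $h_t(\eta)=\IE_{u-t}[f(\eta\cup\omega)]$ for $0\le t\le u$.
Let $\Pi$ be a Poisson process of triples $(l,t,z)\in\LL\times[0,u]\times\R_+$ with intensity $\mu\otimes\mathrm{d}t\otimes\mathrm{d}z$.
Starting from $\xi_0=\varnothing$, we \emph{accept} the triple $(l,t,z)$, and add $l$ to the configuration at time $t$, if
\[
z\le\lambda_t(l):=\frac{h_t(\xi_{t-}\cup\{l\})}{h_t(\xi_{t-})}.
\]
The rates are bounded, and they equal one outside a set of finite measure on which $f$ depends.
So the process is well defined.
It is the Doob transform of the Poisson growth process by $h$, and $\xi:=\xi_u$ has law $f\dd\IP_u/\IE_u[f]$.
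In particular $\IP[\xi\notin D]\le e^{-bn\log R}$.

Between jumps, $\log h_t(\xi_t)$ has derivative $-\int(\lambda_t-1)\dd\mu$.
It jumps by $\log\lambda_t(l)$ at rate $\lambda_t(l)\mu(\mathrm{d}l)$.
Therefore
\[
\IE\int_0^u\!\!\int(\lambda_t\log\lambda_t-\lambda_t+1)\dd\mu\dd t=\IE\log f(\xi)-\log\IE_u[f]\le bn\log R.
\]
Since $\lambda\log\lambda-\lambda+1\ge\int_1^{\max(\lambda,1)}\log z\dd z$, we obtain
\begin{equation}\label{e:budget}
\IE\sum_{(l,t,z)\text{ accepted},\ z>1}\log z\le bn\log R.
\end{equation}
Thus $\log z$ is the price of a line.

Let $\omega$ and $\omega^+$ consist of the lines of all triples of $\Pi$ with $z\le u_1/u$ and $z\le\sqrt R$, respectively.
Let $E_1$ consist of the accepted lines with $u_1/u<z\le\sqrt R$.
Call an accepted line \emph{soft} if $\sqrt R<z\le\kappa$, and \emph{rigid} if $z>\kappa$.
Let $E_2$ be the set of soft and rigid lines.
Then $\xi\subset\omega\cup E_1\cup E_2$, and \eqref{e:budget} gives
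\begin{equation}\label{e:counts}
\IE|E_1|\le Cn\log R,\qquad\IE|E_2|\le2bn,\qquad\IE\,\#\{\text{rigid lines}\}\le qn/\alpha.
\end{equation}

\subsection{Soft lines cannot align the surviving routes}

Define the \emph{shadow} of a line, and a slightly larger version of it, by
\[
\mathcal S(l)=\{I:\dist(I,l)\le1+2/R\},\qquad\mathcal S^+(l)=\{I:\dist(I,l)\le1+3/R\}.
\]
Every nonempty shadow $\mathcal S(l)$ is contained in $\mathcal S^+(\tilde l)$.
Two shadows overlap substantially only when the lines almost coincide.

\begin{lemma}\label{l:overlap}
For each line $l_0$ there is a set of lines, called close to $l_0$, of measure at most $CR^{1-d+6d\beta}$, such that every other line $l$ satisfies
\[
\sigma\big(\mathcal S^+(l_0)\cap\mathcal S(l)\big)\le CR^{-\beta}/n.
\]
\end{lemma}

\begin{proof}
Put $\Delta=R^{2\beta}$.
Call $l$ close if the interval $l\cap B(2\bar R)\cap B(l_0,\Delta)$ has length at least $R/\Delta$.
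Mark points on $l_0\cap B(3\bar R)$ at spacing $R/(4\Delta)$.
There are at most $CR^{3\beta}$ marks, and a close line passes within $\Delta$ of two consecutive ones.
By \eqref{e:twoballs}, the close lines have measure at most $CR^{3\beta}(\Delta^3/R)^{d-1}\le CR^{1-d+6d\beta}$.

Now let $x$ and $y$ run over unit-spaced points of $l_0\cap B(2\bar R)$ and $l\cap B(2\bar R)$.
A route in both shadows meets $B(x,3)$ and $B(y,3)$ for some such pair.
By (R1) and \eqref{e:twoballs}, the overlap is at most
\[
CR^{1-d}\sum_{x,y}(1+|x-y|)^{1-d}\le CR^{1-d}\sum_y(1+\dist(y,l_0))^{-1}.
\]
If $l$ is not close, the last sum is at most $C(R+\bar R)/\Delta\le CR^{1-\beta}$.
\end{proof}

Soft lines arrive at the predictable rate $g_t(l)=(\min\{\lambda_t(l),\kappa\}-\sqrt R)^+\le\kappa$.
Fix $M=12\alpha b/(1-q)$.
For a route $I$, let
\[
A_t(I)=\int_0^t\!\!\int\mathbf 1\{I\in\mathcal S(l)\}\,g_{t'}(l)\,\mu(\mathrm{d}l)\dd t',\qquad\tau(I)=\inf\{t:A_t(I)\ge M\},
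\]
and define
\[
W_t(I)=e^{A_{t\wedge\tau}(I)}\,\mathbf 1\{I\text{ is in the shadow of no soft line arriving by time }t\wedge\tau\}.
\]
This is a martingale, with $W_0=1$ and $0\le W_t\le e^M$.
It compensates each surviving route for the risk that it has run.

\begin{lemma}\label{l:align}
With probability $1-o(1)$, for all lines $l$ and all $t\le u$,
\begin{equation}\label{e:align}
\int_{\mathcal S(l)}W_t\dd\sigma\le\frac{\alpha+R^{-\beta/3}}n.
\end{equation}
\end{lemma}

\begin{proof}
For a set $\mathcal A$ of routes, consider the martingale $X_t=\int_{\mathcal A}W_t\dd\sigma$.
When a soft line $l$ arrives at time $t$, it jumps \emph{down} by
\[
J_t(l)=\int_{\mathcal A\cap\mathcal S(l)}W_{t-}\mathbf 1\{t\le\tau\}\dd\sigma.
\]
By Fubini's theorem,
\begin{equation}\label{e:jumps}
\int_0^u\!\!\int J_tg_t\dd\mu\dd t=\int_{\mathcal A}\Big(\int_0^{u\wedge\tau}W_t\dd A_t\Big)\dd\sigma\le e^M\sigma(\mathcal A).
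\end{equation}

Take $\mathcal A=\mathcal S^+(l_0)$ with $l_0\in\Net$, so that $X_0\le\alpha/n$.
For lines that are not close to $l_0$, combine Lemma~\ref{l:overlap} with \eqref{e:jumps}.
For close lines, use $J_t\le e^M\alpha/n$ and $g_t\le\kappa$.
Almost surely, this gives
\[
\int_0^u\!\!\int J_t^2g_t\dd\mu\dd t\le\frac C{n^2}\big(R^{-\beta}+\kappa R^{1-d+6d\beta}\big)\le\frac{CR^{-\beta}}{n^2}=:V.
\]
For $z>0$, the process
\[
\exp\Big\{z(X_t-X_0)-\int_0^t\!\!\int(e^{-zJ}-1+zJ)\,g\dd\mu\dd t'\Big\}
\]
is a martingale, and $e^{-x}-1+x\le x^2/2$ for $x\ge0$.
The maximal inequality yields $\IP[\sup_t(X_t-X_0)\ge y]\le e^{-y^2/(2V)}$.
For $y=R^{-\beta/3}/n$ this is at most $\exp\{-cR^{\beta/3}\}$.
A union bound over $\Net$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:extra}]
Let $\mathcal G$ be the set of routes that lie in no shadow of a line of $E_2$.
If $W_u(I)>0$ and $I\notin\mathcal G$, then either $\tau(I)\le u$ or $I$ is in the shadow of a rigid line.
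Hence
\begin{equation}\label{e:three}
1=\IE\int W_u\dd\sigma\le e^M\IE\,\sigma(\mathcal G)+\IE\int W_u\mathbf 1\{\tau\le u\}\dd\sigma+\IE\int_{\bigcup_{l\text{ rigid}}\mathcal S(l)}W_u\dd\sigma.
\end{equation}
The last integral is always at most $e^M$.
By \eqref{e:align} and \eqref{e:counts}, its expectation is at most $q+o(1)$.

For the middle term, the martingale property gives, for each route,
\[
M\,\IE[W_u\mathbf 1\{\tau\le u\}]\le\IE[W_uA_{u\wedge\tau}]=\IE\int_0^{u\wedge\tau}W_t\dd A_t.
\]
Integrate over $\sigma$ and use \eqref{e:jumps} with $\mathcal A$ the set of all routes.
On the event \eqref{e:align} we have $J_t\le2\alpha/n$, and elsewhere the double integral in \eqref{e:jumps} is at most $e^M$.
The expectation of $\int\!\!\int g_t\dd\mu\dd t$ is the mean number of soft lines, which is at most $2bn$.
So the middle term of \eqref{e:three} is at most $4\alpha b/M+o(1)=(1-q)/3+o(1)$.

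We conclude that $\IE\,\sigma(\mathcal G)\ge e^{-M}(1-q)/2=:3p$ for large $R$, and so $\IP[\sigma(\mathcal G)\ge p]\ge2p$.
Take $N=4b/p$.
By \eqref{e:counts} and Markov's inequality, the two cardinality bounds in \eqref{e:sparse} fail with probability at most $p/2+o(1)$.
Since $\IP[\xi\notin D]=o(1)$, the proposition follows.
\end{proof}

\section{The background cylinders}\label{s:background}

In this section we prove Proposition~\ref{p:background}.
Where the extra lines are dilute, a path can go around them.
Where they are dense, it has to follow its route closely, and the background allows this only for some routes.
We must show that such routes exist for all choices of the extra lines at once.

Put $\zeta=1/(10(d+1))$ and $a=\min\{\beta/2,\ \zeta/(12d^2)\}$, and define
\[
s=R^a,\qquad L=s^{3d},\qquad T=R^{1-\zeta},\qquad\delta=R^{-\zeta/2}/n.
\]
Note that $L^d\le R^{\zeta/4}$.
Fix $u_2\in(u_1,\bar u)$ and a value of $\theta$ for which \eqref{e:strong} holds up to $u_2$.

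Orient each route, and place \emph{anchors} on it at spacing $L$, with an independent uniform shift.
We keep the letter $\sigma$ for the law of the route with its anchors.
A \emph{step} is the segment $[x,x']$ between two consecutive anchors.
By \eqref{e:tube}, for every line $l$,
\begin{equation}\label{e:anchor}
\sigma(\text{some anchor is within }s^3\text{ of }l)\le\frac{Cs^{3(d-1)}}{nL}=\frac C{s^3n}.
\end{equation}

\subsection{Following a route}

For $F\subset\Net$, let $O(F)=\bigcup_{l\in F}B(l,1+1/R)$.
A step $[x,x']$ is \emph{crossed} in $(\eta,F)$ if one component of $(\V(\eta)\cap B(x,2L))\setminus O(F)$ contains an $s$-large subset of $B_\infty(x,s)$ and an $s$-large subset of $B_\infty(x',s)$.
This property is preserved when lines are deleted from $\eta$.

Call a route \emph{$F$-admissible} if it avoids $O(F)$, all its anchors are at distance at least $s^2$ from $F$, and
\begin{equation}\label{e:admissible}
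\int_I(1+\dist(x,F))^{-d}\dd x\le N'.
\end{equation}
By \eqref{e:tube}, we can fix the constant $N'$ so that, whenever $|F|\le(N+1)n$, the routes violating \eqref{e:admissible} have measure at most $p/4$.

\begin{lemma}\label{l:follow}
There is $p_1>0$ such that, for every $F\subset\Net$ and every $F$-admissible route, all its steps are crossed in $(\omega,F)$ with probability at least $p_1$.
\end{lemma}

\begin{proof}
Let $\omega_2$ be a Poisson process of intensity $u_2\mu$.
We first show that deleting a bounded mean number of its lines makes all steps crossed.
Define
\[
\rho(y)=\max\big\{1,\min\{s,\dist(y,F)/(20\sqrt d)\}\big\}.
\]
This function is $\frac1{20}$-Lipschitz and equals $s$ at the anchors.
If $\rho(y)>1$, then $B_\infty(y,8\rho(y))$ avoids $O(F)$.

On a step $[x,x']$, choose successive points $x=x_0,\dots,x_k=x'$ with $|x_{i+1}-x_i|\le\rho_i:=\rho(x_i)$, and with equality except possibly for the last pair.
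Consecutive radii differ by a factor of at most two.
Call $i$ \emph{damaged} if $\rho_i=1$ or if $G(x_i,\rho_i)$ fails for $\omega_2$.
For each damaged $i$, delete all lines whose cylinders meet $B_\infty(x_i,8\rho_i)$.

If $i$ is undamaged, let $Z_i$ be a $\rho_i$-large set given by $G(x_i,\rho_i)$.
If $i$ is damaged, let $Z_i=B_\infty(x_i,\rho_i)$ when $\rho_i>1$, and $Z_i=\{x_i\}$ otherwise.
After the deletion, consecutive sets $Z_i,Z_j$ are joined by a vacant path avoiding $O(F)$, as the following cases show.
\begin{itemize}
\item If both indices are undamaged, use part (b) of $G(x_i,\rho_i)$.
\item If both are damaged, use the segment $[x_i,x_j]$, which lies on the route.
\item If only $j$ is damaged, use the cube $B_\infty(x_i,2\rho_i)$. It contains $Z_i$ and $x_j$, avoids $O(F)$, and lies in the emptied cube $B_\infty(x_j,8\rho_j)$.
\end{itemize}
All these paths stay in $B(x,2L)$, so the step is crossed.

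Let $H$ be the number of lines deleted along the entire route.
Fix $A\ge d$ with $aA\ge2$.
By Cauchy--Schwarz and \eqref{e:strong}, the index $i$ contributes at most $C\rho_i^{d-1}\IP[i\text{ damaged}]^{1/2}\le C\rho_i^{-A}$ to $\IE H$.
Comparing the sum with an integral, and treating the last two points of each step separately, we get
\[
\IE H\le C\bar Rs^{-A}+C\int_I\rho(y)^{-A-1}\dd y\le C(1+N').
\]
Finally, realize $\omega$ by keeping each line of $\omega_2$ with probability $u_1/u_2$.
By Jensen's inequality, all $H$ lines disappear with probability at least $(1-u_1/u_2)^{\IE H}$.
\end{proof}

\subsection{Three properties of a typical background}

A \emph{sample} is a set $S\subset\Net$ with $|S|\le nR^{-a/2}$.
It will serve to locate the regions where the extra lines are dense.
Given a sample, let
\[
U=\{x\in B(2\bar R):\dist(x,S)\le10L\}.
\]
A line $l$ is \emph{aligned} if $l\cap U$ has length at least $T$.
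An anchor $x$ is \emph{hard} if $\dist(x,S)\le6L$, and a step is hard if its first anchor is hard.
A route is \emph{$(S,F)$-open} if it is $F$-admissible and all its hard steps are crossed in $(\omega',F)$, where $\omega'$ consists of the lines of $\omega$ that are not aligned.

Let $l$ be a line that is not aligned.
If $y\in l$ is within $3L$ of a hard anchor of some route, then $l\cap B(y,L)\subset U$.
The set of all such $y$ is therefore covered by $T/(2L)$ balls of radius $2L$.
By (R1), the routes that come within $3L+1$ of this set have measure at most
\begin{equation}\label{e:influence}
C\frac TL\Big(\frac LR\Big)^{d-1}\le\delta.
\end{equation}

We let the box size grow far from the origin, by putting $s(x)=s\max\{1,|x|/(2\bar R)\}^{1/2}$.

\begin{lemma}\label{l:typical}
With probability $1-o(1)$, the following three statements hold.
\begin{enumerate}[\qquad(i)]
\item The event $G(z,s(z))$ occurs for $\omega$, for every $z\in\Z^d$.
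\item For every sample, at most $nR^{-a/4}$ lines of $\omega^+$ are aligned.
\item For every sample $S$ and every $F\subset\Net$ with $|F|\le(N+1)n$ and $\sigma(I\cap O(F)=\varnothing)\ge3p/4$, the $(S,F)$-open routes have measure at least $pp_1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) follows from \eqref{e:strong} with a large exponent and a union bound.

For (ii), note that $U$ has volume at most $Cn\bar RL^{d-1}$.
On an aligned line, the pairs of points of $U$ at distance at least $T/4$ have measure at least $T^2/2$.
So \eqref{e:twopoint} gives
\[
\mu(\text{aligned lines})\le C\,\mathrm{vol}(U)^2\,T^{-d-1}\le CR^{d-3+2\beta+1/10}L^{2d-2}\le CR^{d-3+1/7}.
\]
The number of aligned lines of $\omega^+$ is thus Poisson with mean at most $nR^{-1/4}$.
It exceeds $nR^{-a/4}$ with probability at most $\exp\{-nR^{-a/4}\}$.
There are only $\exp\{CnR^{-a/2}\log R\}$ samples, and (ii) follows.

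For (iii), fix $S$ and $F$, and let $Y$ be the measure of the open routes.
By \eqref{e:anchor} and the choice of $N'$, the admissible routes have measure at least $p/4$.
Hence $\IE Y\ge pp_1/4$ by Lemma~\ref{l:follow}.

Partition the routes into finitely many classes, so that routes in one class are at Hausdorff distance at most one.
Let $w_j$ be the measure of the $j$-th class and $Y_j$ the proportion of its routes that are open.
Let $\mathcal L_j$ be the set of lines that are not aligned and are at distance less than $3L$ from a hard anchor of some route of the class.
Then $Y_j$ depends only on $\omega\cap\mathcal L_j$, and $\sum_jw_j\mathbf 1_{\mathcal L_j}\le\delta$ by \eqref{e:influence}.
Lemma~\ref{l:finner} with $z=-1$ gives
\[
\IP[Y\le\IE Y/2]\le e^{-\IE Y/(8\delta)}\le\exp\{-cnR^{\zeta/2}\}.
\]
There are at most $\exp\{Cn\log R\}$ pairs $(S,F)$, so a union bound concludes.
\end{proof}

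\subsection{Construction of the path}

\begin{proof}[Proof of Proposition~\ref{p:background}]
Assume the conclusions of Lemma~\ref{l:typical}.
Let $(E_1,E_2)$ be sparse, and put $E=E_1\cup E_2$ and $\V^*=\V(\omega\cup E)$.
The rest of the argument is deterministic.

\emph{Choice of $S$ and $F$.}
There is a set $S_0\subset E$ of at most $nR^{-a/2}$ lines, all meeting $B(2\bar R)$, with the following property:
\begin{equation}\label{e:sample}
\text{if }z\in\Z^d\cap B(\bar R+L)\text{ and more than $s$ lines of $E$ meet }B(z,4L),\text{ then a line of $S_0$ does.}
\end{equation}
Indeed, select each line of $E$ meeting $B(2\bar R)$ independently with probability $R^{-2a/3}$.
The size bound holds with probability $1-o(1)$, and \eqref{e:sample} fails for a given $z$ with probability at most $\exp\{-R^{a/3}\}$.

Let $S=\{\tilde l:l\in S_0\}$, and let $E_3$ be the set of aligned lines of $\omega^+$.
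Let $F$ consist of the approximations of the lines of $E_2\cup E_3$ that meet $B(2\bar R)$.
By (ii), $|F|\le(N+1)n$, and by (R2) the shadows of the lines of $E_3$ have total measure $o(1)$.
So \eqref{e:sparse} and \eqref{e:net} show that (iii) applies, and the open routes have measure at least $pp_1/8$.

\emph{Choice of the route.}
Call a point $x$ \emph{clear} if $\dist(x,E)\ge20\sqrt d\,s(x)$.
We discard the routes for which one of the following happens:
\begin{enumerate}[\qquad(1)]
\item an anchor is within $s^3$ of $E$;
\item a hard anchor is within $3L$ of a line of $E_1$ that is not aligned;
\item a point of $l(I)\setminus B(\bar R/4)$ is not clear.
\end{enumerate}
The first kind has measure at most $Cs^{-3}\log^2R$ by \eqref{e:anchor}.
The second has measure at most $\delta n\log^2R$ by \eqref{e:influence}.
For the third, fix $l\in E$ and apply \eqref{e:density} to
\[
g(x)=s(x)^{-1}\,\mathbf 1\{|x|\ge\bar R/5,\ \dist(x,l)\le60\sqrt d\,s(x)\}.
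\]
If (3) occurs because of $l$, then $\int_{l(I)}g\ge c$.
Summing over dyadic shells bounds the right side of \eqref{e:density} by $C(s/\bar R)^{d-2}$.
So the third kind has measure at most $CR^{(a-\beta)(d-2)}\log^2R$.
All three bounds are $o(1)$, and a set of open routes of positive measure remains.
We show that every route $I$ in this set is tracked.

For a point $x$, let $z$ be a nearest lattice point, and let $Z(x)$ be a large set provided by $G(z,s(z))$.
Part (b) of the events in (i) joins the sets of neighboring lattice points.
When the points are clear, the cubes in which this happens avoid the cylinders of $E$.
Consequently,
\begin{equation}\label{e:clear}
\text{along a curve of clear points $x$, the sets $Z(x)$ are connected to each other in }\V^*,
\end{equation}
by paths that stay in the union of the balls $B(x,10\sqrt d\,s(x))$.
All anchors of $I$ are clear.

\emph{Hard steps.}
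Let $[x,x']$ be a hard step of $I$.
Inside $B(x,2L)$, the set $O(F)$ contains the cylinders of $E_2$ and those of all aligned lines of $\omega$ and $E_1$.
The other cylinders of $E_1$ do not meet this ball, since (2) does not occur.
So the component that crosses the step lies in $\V^*$.
By (i), its two $s$-large subsets are connected in $\V^*$ to $Z(x)$ and $Z(x')$, respectively.

\emph{Other steps.}
If $[x,x']$ is not hard, then \eqref{e:sample} shows that at most $s$ lines of $E$ meet $B(x,2L)$.
Each is at distance at least $s^3$ from $x$ and from $x'$.
Choose $y$ uniformly in $B(x,L)$.
The directions of $[x,y]$ and $[x',y]$ have bounded densities.
So either segment comes within $20\sqrt d\,s$ of a given one of these lines with probability at most $C(s/s^3)^{d-2}\le Cs^{-2}$.
Hence some $y$ makes both segments clear, and \eqref{e:clear} joins $Z(x)$ to $Z(x')$.

Concatenating the steps gives a path in $\V^*\cap B(I,3L)$ that starts and ends within $2L$ of the endpoints of $I$.
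Note that $3L\le\sqrt R$.
If an endpoint lies outside $B(\bar R/2)$, then one half-line of $l(I)$ starting at the nearest anchor avoids $B(\bar R/4)$.
This half-line is clear because (3) does not occur.
By \eqref{e:clear}, the path then belongs to an unbounded component.
\end{proof}

\section{Walls and routes}\label{s:apply}

We now prove the main theorems.
The upper bounds on the cost come from the following observation.

\begin{lemma}\label{l:wall}
Fix $u,C_0>0$ and $\gamma\in(0,1)$.
For any segments $J_1,\dots,J_k\subset B(C_0R)$,
\[
\IP_u\Big[\V\cap\bigcup_iB(J_i,1-\gamma)=\varnothing\Big]\ge(cR^{1-d})^k.
\]
\end{lemma}

\begin{proof}
Extend $J_i$ to a segment of length $2C_0R$.
A line passing within $\gamma$ of both endpoints has a cylinder that covers $B(J_i,1-\gamma)$.
By \eqref{e:twoballs}, such a line is present with probability at least $cR^{1-d}$.
These events are increasing, so the Harris--FKG inequality \cite[Theorem 20.4]{LP} applies.
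\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:prism}]
\emph{The wall.}
Let $e\in\R^{d-1}$ be a direction in which the projection of $K$ has volume $w(K)$.
The projection of $RK$ can be covered by at most
\[
(\vartheta_{d-2}+o(1))\frac{w(K)\,n}{v_{d-2}(1-\gamma)^{d-2}}
\]
balls of radius $1-\gamma$.
Take segments parallel to $e$, at height $R/2$, above the centers of these balls.
Their $(1-\gamma)$-neighborhoods cover $RK\times\{R/2\}$.
Apply Lemma~\ref{l:wall} and let $\gamma\to0$.

\emph{The routes.}
Assume that $K$ contains the ball of radius $r=r(K)$ centered at the origin, and let $0<\gamma<\min\{1,r/4\}$.
Let $Y$ have density $(\pi v_{d-2})^{-1}(1-|y|^2)^{-1/2}$ on the unit ball of $\R^{d-1}$.
This density has integral $1/v_{d-2}$ along every chord.
So $Y$ lies within $\rho$ of any given line with probability at most $\rho^{d-2}$.

Let $Y',Y''$ be uniform in the same ball, with the three variables independent.
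Put $y=(r-3\gamma)RY+\gamma RY'$ and $v=\gamma Y''$, and let $\sigma$ be the law of
\[
I=\{(y+tv,\ R/2+t):|t|\le R\}.
\]
The pair $(y,v)$ has density at most $CR^{1-d}$.
In these coordinates $\mu$ is comparable to Lebesgue measure for $|v|\le1$, which gives (R1).

To check (R2), condition on $Y'$ and $v$, and project along $(v,1)$ onto the plane of height $R/2$.
This projection has norm at most $\sqrt{1+\gamma^2}$.
If $\dist(I,l)\le1+3/R$, then for large $R$ the point $y$ is within $1+\gamma$ of the projection of $l$, which is a line or a point.
So (R2) holds with
\[
\alpha=\Big(\frac{1+\gamma}{r-3\gamma}\Big)^{d-2}.
\]
Every route runs from height $-R/2$ to height $3R/2$, at distance at least $\gamma R$ from the boundary of $RK\times\R$.
A tracking path therefore contains a crossing of the prism.
Apply Theorem~\ref{t:general} to $D_R(K)$, and let $b\uparrow(d-1)/\alpha$ and then $\gamma\to0$.
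\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ball}]
\emph{The wall.}
Take a cone whose base is a $(d-1)$-ball of radius $(1+\gamma)R$ at height $-2R$ and whose apex is at height $C_0R$.
For $C_0=C_0(\gamma)$ large, its interior contains $B(R)$.
Its boundary is covered by the $(1-\gamma)$-neighborhoods of $O(n)$ segments: generators for the lateral surface, and parallel chords for the base.
With $\gamma=1/2$, Lemma~\ref{l:wall} gives $c_2=c_2(d)$.

For $d=3$, the lateral surface needs $\pi R\frac{1+\gamma}{1-\gamma}+O(1)$ segments and the base needs $R\frac{1+\gamma}{1-\gamma}+O(1)$.
Letting $\gamma\to0$ gives $c_2=2(\pi+1)$.

\emph{The routes.}
Let $\gamma\le1/4$ and $R_1=(1-2\gamma)R$.
Choose $y$ uniformly in $B(\gamma R)$ and, independently, $e$ uniformly in $S^{d-1}$.
Let $\sigma$ be the law of
\[
I=\{y+te:R_1\le t\le3\bar R/4\}.
\]
By \eqref{e:onepoint}, (R1) holds with a constant that depends only on $d$ and $\gamma$.
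A path tracking such a route starts in $B(R)$ and lies in an unbounded component.

Let $D^k$ be the event that no vacant path joins $B(R)$ to $\partial B(k)$.
Theorem~\ref{t:general} bounds $\IP_u[D^k]$ uniformly in $k>R$.
The set $\V\cap B(R)$ is semialgebraic, so it has finitely many components.
Hence the events $D^k$ increase to the event in the statement, which obeys the same bound.
With $\gamma=1/4$, the remark after \eqref{e:tube} gives $c_1=c_1(d)>0$.

It remains to compute $\alpha$ for $d=3$.
Fix $y$ and a line $l$, and put $h=\dist(y,l)$ and $\rho=1+3/R$.
Describe $e$ by its angle $\psi$ with the direction of $l$ and by its azimuth around that direction.
These two angles are independent.
If $\dist(I,l)\le\rho$, then $\sin\psi\le(h+\rho)/R_1$, which has probability at most $\min\{1,(h+\rho)^2/R_1^2\}$.
When $h>\rho$, the azimuth must also fall in a set of probability $\arcsin(\rho/h)/\pi$.

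For $h\le\sqrt R$, the resulting bound is $C(1+h)/R^2=o(1/R)$.
For $h>\sqrt R$, it is
\[
\frac{1+o(1)}{\pi h}\min\{1,h^2/R_1^2\}\le\frac{1+o(1)}{\pi R_1}.
\]
So (R2) holds with $\alpha=(1+\gamma)/(\pi(1-2\gamma))$.
Letting $\gamma\to0$ gives $c_1=2\pi$.
\end{proof}

\section{Renormalization at small intensity}\label{s:renorm}

We finish by showing that the strongly percolative regime is not empty.
Multi-scale constructions in the vacant set at small intensity appear in \cite{TW,HST,AT}.
The version that we need follows quickly from Lemma~\ref{l:finner}.

Call a cube \emph{$\gamma$-good} if its intersection with $\V$ has a component occupying at least a fraction $1-\gamma$ of its volume.
Let $P(r,\gamma)$ be the probability that $B_\infty(0,r)$ is not $\gamma$-good.
The constants in the next lemma depend only on $d$.

\begin{lemma}\label{l:renorm}
If $r$ is large enough, $\gamma\le1/8$ and $P(r,\gamma)\le r^{-5}$, then
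\[
P(\rho,\gamma+Cr^{-1/2})\le\exp\{-c\rho^{1/4}\}\qquad\text{for all }\rho\in[r^2,r^4].
\]
\end{lemma}

\begin{proof}
The sites $x\in r\Z^d$ with $B_\infty(x,r)\subset B_\infty(0,\rho)$ form a grid with $m$ sites per side, where $\rho/r\le m\le2r^3$.
Call a site bad if its cube is not $\gamma$-good.
The mean number of bad sites is at most $r^{-5}m^d\le m^{d-3/2}/4$.
A cylinder meets at most $Cm$ of the cubes.
By Lemma~\ref{l:finner} with $z=1$, there are more than $m^{d-3/2}$ bad sites with probability at most
\[
\exp\{-cm^{d-5/2}\}\le\exp\{-c\rho^{1/4}\}.
\]

Suppose that there are at most $m^{d-3/2}$ bad sites.
Then at most a fraction $m^{-1/2}$ of the grid lines in each coordinate direction contain one.
Join two independent uniform sites by changing their coordinates one at a time.
This path avoids the bad sites with probability at least $1-dm^{-1/2}$.
Hence some connected set of good sites contains a fraction $1-dm^{-1/2}$ of the grid.

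Neighboring cubes overlap in half of their volume.
Since $\gamma\le1/8$, their largest vacant components intersect when both are good.
The cubes centered at sites of $2r\Z^d$ have disjoint interiors and cover all but a fraction $C/m$ of $B_\infty(0,\rho)$.
So one vacant component occupies at least a fraction $1-\gamma-Cm^{-1/2}$ of this cube.
Finally, $m\ge r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:positive}]
Put $\gamma_*=33^{-d}$ and $r_k=r_0^{2^k}$.
Choose $r_0$ so large that Lemma~\ref{l:renorm} applies from this scale on, that $\sum_kCr_k^{-1/2}\le\gamma_*$, and that $\exp\{-c\rho^{1/4}\}\le\rho^{-5}$ for $\rho\ge r_0$.
Then choose $u_0>0$ so that, for $u\le u_0$, the cube $B_\infty(0,r_0)$ is entirely vacant with probability at least $1-r_0^{-5}$.
Induction along the scales $r_k$ gives
\[
P(\rho,\gamma_*)\le\exp\{-c\rho^{1/4}\}\qquad\text{for all }\rho\ge r_1\text{ and }u\le u_0.
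\]

Take $\theta=1$.
If $B_\infty(0,r)$ is $\gamma_*$-good, its largest vacant component has volume greater than $r^d$, hence diameter at least $r$.
If $B_\infty(0,8r)$ is $\gamma_*$-good, its largest vacant component misses a volume of at most $\gamma_*(16r)^d<(r/2)^d$.
It therefore contains every $(r/2)$-large vacant subset of $B_\infty(0,4r)$.
Together these two events imply $G(0,r)$, which proves \eqref{e:strong} up to $u_0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} C. Alves and A. Teixeira. Cylinders' percolation: decoupling and applications. arXiv:2112.10055.
\bibitem{BBGT} A. Baci, C. Betken, A. Gusakova and C. Th\"ale. Concentration inequalities for functionals of Poisson cylinder processes. arXiv:1908.02112.
\bibitem{Ba} T. Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.} 2 (1951).
\bibitem{BT} E. I. Broman and J. Tykesson. Connectedness of Poisson cylinders in Euclidean space. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 52 (2016).
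\bibitem{Ce} R. Cerf. Large deviations for three dimensional supercritical percolation. \emph{Ast\'erisque} 267 (2000).
\bibitem{CMN} A. Chiarini, S. Muirhead and M. Nitzschner. Minimal surfaces and disconnection in strongly correlated percolation models. arXiv:2612.04062.
\bibitem{Fi} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.} 20 (1992).
\bibitem{GLSS} D. Gavinsky, S. Lovett, M. Saks and S. Srinivasan. A tail bound for read-$k$ families of functions. \emph{Random Structures Algorithms} 47 (2015).
\bibitem{HLP} M. Hil\'ario, X. Li and P. Panov. Shape theorem and surface fluctuation for Poisson cylinders. arXiv:1806.02469.
\bibitem{HST} M. Hil\'ario, V. Sidoravicius and A. Teixeira. Cylinders' percolation in three dimensions. arXiv:1202.1684.
\bibitem{KL} B. Klartag and J. Lehec. Poisson processes and a log-concave Bernstein theorem. arXiv:1802.04176.
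\bibitem{KW} D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41 (1982).
\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LS} X. Li and A.-S. Sznitman. A lower bound for disconnection by random interlacements. arXiv:1310.2177.
\bibitem{NS} M. Nitzschner and A.-S. Sznitman. Solidification of porous interfaces and disconnection. arXiv:1706.07229.
\bibitem{Pi} A. Pisztora. Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} 104 (1996).
\bibitem{SW} R. Schneider and W. Weil. \emph{Stochastic and Integral Geometry}. Springer, 2008.
\bibitem{Sz15} A.-S. Sznitman. Disconnection and level-set percolation for the Gaussian free field. arXiv:1407.0269.
\bibitem{Sz17} A.-S. Sznitman. Disconnection, random walks, and random interlacements. \emph{Probab. Theory Related Fields} 167 (2017).
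\bibitem{TW} J. Tykesson and D. Windisch. Percolation in the vacant set of Poisson cylinders. arXiv:1010.5338.
\bibitem{Zh} X. Zhang. Clark--Ocone formula and variational representation for Poisson functionals. arXiv:0906.1721.
\end{thebibliography}

\end{document}
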